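\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cO{\mathcal O}
\def\cE{\mathcal E}
\def\bP{\mathbb P}
\def\tS{\widetilde\Sigma}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\td}{td}

\title[Movable Bend-and-Break]{A short proof of Movable Bend-and-Break\\ for del Pezzo fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lehmann and Tanimoto proved that a relatively free section of large height on a del Pezzo fibration degenerates to the union of a relatively free section and a free vertical curve. We give a short proof, with a height bound no larger than theirs, based on one dimension count and one linear series on a ruled surface. We also recover their description of the non-free families and their case of Geometric Manin's Conjecture, with one necessary exception to the latter.
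\end{abstract}

\maketitle

\section{Introduction}

Geometric Manin's Conjecture, which grew out of a heuristic of Batyrev, predicts the number and the dimensions of the components of the space of sections of a Fano fibration. Lehmann and Tanimoto studied it for del Pezzo fibrations over $\bP^1$ in \cite{LT24} and over an arbitrary curve in \cite{LT22}. Their central result is Movable Bend-and-Break, which makes it possible to argue by induction on the height. The purpose of this paper is to give a simpler proof of it.

Fix a smooth projective curve $B$ of genus $g$ over an algebraically closed field $k$ of characteristic $0$. By a del Pezzo fibration we mean a surjective morphism $\pi:\cX\to B$ from a projective Gorenstein terminal threefold whose general fiber is a smooth del Pezzo surface. We write $\Sec(\cX/B)$ for the space of sections. The \emph{height} of a section and the \emph{degree} of a vertical curve are their intersection numbers with $-K_{\cX/B}$. We denote by $\nu$ the least height of a section, and by $\mu$ the largest dimension of a component of $\Sec(\cX/B)$ of height at most $2g$.

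\subsection{Main results}

\begin{defi}
A section is \emph{relatively free} if it misses the singular points of $\cX$ and its normal bundle is generically globally generated with vanishing $H^1$. A component of $\Sec(\cX/B)$ is relatively free if its general member is.
\end{defi}

\begin{theo}[Movable Bend-and-Break]\label{theo:mbb}
Let $\pi:\cX\to B$ be a del Pezzo fibration with $-K_{\cX/B}$ relatively ample, and let $M$ be a relatively free component of $\Sec(\cX/B)$ of height at least
\[
Q:=\max\{15g+3,\ 6g-1+2\mu\}-2\nu .
\]
Then the closure $\overline M$ of $M$ in $\overline M_{g,0}(\cX)$ contains a stable map with exactly two components, mapped birationally onto a relatively free section and onto a free vertical rational curve. The two curves meet at a smooth point of the vertical one.
\end{theo}

\begin{rema}
This contains \cite[Theorems 1.7 and 8.1]{LT22}, including the explicit bound. Indeed, the constant there is at least $\max\{12g+5,\,21g-3,\,6g+3+3\mu\}-2\nu$, which is at least $Q$. (We follow the numbering of the arXiv version.)
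\end{rema}

The ruled surface used in the proof also accounts for the components which are not relatively free. This gives \cite[Theorems 1.3 and 1.6]{LT22}.

\begin{theo}\label{theo:nonfree}
Let $\pi:\cX\to B$ be a del Pezzo fibration with $-K_{\cX/B}$ relatively nef. Consider the components of $\Sec(\cX/B)$ of height at least $15g+3-2\nu$.
\begin{enumerate}
\item Each non-dominant one sweeps out a surface whose general fiber over $B$ is a rational curve of degree at most $2$. Only finitely many surfaces occur.
\item There is a bounded family of surfaces, whose general fibers over $B$ are rational curves of degree $2$, such that the general member of each dominant component which is not relatively free lies on one of them.
\end{enumerate}
\end{theo}

\subsection{Geometric Manin's Conjecture}

In the last section we derive the principal application of Theorem \ref{theo:mbb}.

\begin{theo}\label{theo:gmc}
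Let $\pi:\cX\to B$ be a del Pezzo fibration all of whose fibers are del Pezzo surfaces with canonical singularities of degree at least $2$. Assume that $\cX$ is $\mathbb Q$-factorial and that the generic fiber $\cX_\eta$ is a blow-up of $\bP^2_{k(B)}$ at $k(B)$-points. If the degree is $2$, assume that $g\geq1$. Then there is a section $C$ such that each integral class in $C+\Nef_1(\cX_\eta)$ is represented by exactly one relatively free component.
\end{theo}

This is \cite[Theorem 1.15]{LT22}, except that the statement there also allows degree $2$ with $g=0$. Example \ref{exam:degree2} shows that the conclusion fails in that case.

\subsection{Comparison with earlier work}

The proof of Theorem \ref{theo:mbb} in \cite{LT22} has four cases, according to the Harder--Narasimhan filtration of the normal bundle. Two of them rest on an enumeration of the reducible curves through a collection of general points. The other two rest on an extension to higher genus of Shen's normal bundle computation \cite{Shen12} and on a separate breaking theorem for surfaces.

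Our proof occupies Sections \ref{sec:prelim}--\ref{sec:count} and needs none of these steps. It depends on the number $a$ of general points through which the sections pass.
\begin{itemize}
\item If $a\geq 3g+2$, we keep prescribing values of the section, even after they stop being independent, until one parameter is left. The single inequality \eqref{eq:main} then determines the broken curve, however unbalanced the normal bundle is.
\item If $a\leq 3g+1$, the section $C$ lies on a surface fibered in conics $F$. The linear series $|C-F|$ is basepoint free, and the degeneration is a pencil.
\end{itemize}

No result of \cite{LT22} or \cite{LT24} is assumed, but several ideas come from there. These are the incidence condition with a curve in a fiber, the use of discrepancies to avoid singular points, the comparison with a minimal section of a ruled surface, the comparison of normal sheaves along two sections of a conic surface (\cite[Lemma 6.8]{LT22}), and the monoid action of Section \ref{sec:gmc}. The observation that the surface does not depend on the chosen points is due to Shen.

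The closest relative of our dimension count is in the work of Fujino, Jovinelly, Lehmann and Riedl \cite[Lemma 3.2 and Theorem 3.3]{FJLR26}. They also prescribe values successively and force equality in a degree count, on Fano $n$-folds all of whose rational curves have degree greater than $n$. In our setting the count has to allow for lines and conics. In another direction, Tanimoto \cite{Tan26} has recently carried the study of non-free families in \cite{LT22} over to large positive characteristic.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\pi:\cX\to B$ is a del Pezzo fibration with $-K_{\cX/B}$ relatively nef, and $B^\circ\subset B$ is the open set over which the fibers are smooth del Pezzo surfaces. A \emph{conic} is an irreducible rational curve of degree $2$ in such a fiber.

\subsection{Generic points}

We count parameters by transcendence degree. If $u,v$ are points of $k$-schemes with values in an algebraically closed extension of $k$, we set
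\[
\td(u)=\operatorname{trdeg}_k k(u),\qquad \td(u\mid v)=\operatorname{trdeg}_{k(v)}k(u,v).
\]
Subvarieties are regarded as points of Hilbert schemes. A point $u$ of a $k$-variety $V$ is \emph{generic} if $\td(u)=\dim V$. The stable maps described in Theorem \ref{theo:mbb} form a constructible subset of $\overline M$, so it is enough to find one over an extension of $k$.

\begin{lemm}\label{lemm:rational}
Let $S$ be a smooth del Pezzo surface over $k$. Let $T$ be a rational curve of anticanonical degree $e$ on $S$, defined over an extension of $k$ and containing a generic point $x$ of $S$.
\begin{enumerate}
\item The normalization $u:\bP^1\to S$ of $T$ is free, $e\geq2$, and $\td(T)\leq e-1$.
\item If $e=2$, then $u$ is an immersion with trivial normal bundle, and $\td(x\mid y)\leq1$ for every $y\in T$.
\end{enumerate}
\end{lemm}

\begin{proof}
By generic smoothness, if a family of maps $\bP^1\to S$ fixing the images of $j$ points sweeps out $S$, then $u^*T_S(-j)$ is globally generated for its generic member $u$ (\cite[II.3.10]{Kol96}). Taking $j=0$ shows that $u$ is free, so $T$ moves in a family of dimension $e-1$. Since $u^*T_S$ contains $T_{\bP^1}=\cO(2)$, we have $e\geq 2$, and $u^*T_S=T_{\bP^1}\oplus\cO$ when $e=2$. In that case $u^*T_S(-1)$ is not globally generated, and taking $j=1$ over $\overline{k(y)}$ gives the last claim.
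\end{proof}

\subsection{Heights and normal bundles}

Sections of bounded height form a bounded family. Indeed, let $A$ be ample on $\cX$ and take $n\gg0$. After adding enough fibers, $-nK_{\cX/B}-A$ has vertical base locus, and this bounds $A\cdot C$ in terms of the height of $C$.

Gorenstein terminal threefold singularities are isolated hypersurface singularities. Hence by \cite[I.2.15]{Kol96} a component $M$ of height $h$ satisfies
\begin{equation}\label{eq:expected}
\dim M\geq h+2-2g .
\end{equation}
If $M$ is relatively free then equality holds, and its relatively free members are smooth points of $\Sec(\cX/B)$.

Fix a projective resolution $\cY\to\cX$ which is an isomorphism over the smooth locus and whose exceptional set is a divisor. For a section $C$, let $N_C$ be the normal bundle of its strict transform in $\cY$, and let $\epsilon(C)$ be the degree of $K_{\cY/\cX}$ on that transform. As $\cX$ is terminal, $\epsilon(C)\geq0$, with equality exactly when $C$ misses the singular points. If $C$ has height $d$, Riemann--Roch gives
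\begin{equation}\label{eq:rr}
\td(C)\leq h^0(N_C)=d+2-2g-\epsilon(C)+h^1(N_C).
\end{equation}

\begin{lemm}\label{lemm:points}
Let $b_0,\dots,b_p\in B^\circ(k)$ be distinct, where $p\geq0$. Let $C$ be a section over an extension of $k$ such that $(C(b_0),\dots,C(b_p))$ is generic in $\prod\cX_{b_i}$. Put $\Delta=b_1+\dots+b_p$.
\begin{enumerate}
\item We have $h^1(N_C)\leq2g$.
\item If $p=g$ and $h^0(\cO_B(\Delta))=1$, as holds for general $b_i$, then $H^1(N_C)=0$ and $N_C$ is globally generated.
\end{enumerate}
\end{lemm}

\begin{proof}
By generic smoothness $H^0(N_C)\to\bigoplus N_C|_{b_i}$ is surjective. Two sections which vanish on $\Delta$ and span the fiber at $b_0$ give an injection $\cO(\Delta)^{\oplus2}\to N_C$ with torsion cokernel. This proves (1). In (2), let $q$ be a point outside $\Delta$. Then $\cO(\Delta-q)$ has degree $g-1$ and no sections, so its $H^1$ vanishes. Hence $H^1(N_C(-q))=0$, so $H^1(N_C)=0$ and $N_C$ is generated at $q$. We already know that it is generated along $\Delta$.
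\end{proof}

\subsection{Bend-and-Break}

A stable map which is a limit of sections consists of a section, called its \emph{handle}, with vertical trees of rational curves attached. We use Mori's lemma in the following form.

\begin{lemm}\label{lemm:bb}
Let $\mathcal Z\to B$ be a projective morphism and let $z\in\mathcal Z_b$. A positive-dimensional family of sections through $z$ has a stable limit with a non-contracted component over $b$.
\end{lemm}

\begin{proof}
After a finite base change, a curve in the family extends to a family of stable maps $\mathcal C\to\Gamma$ over a smooth projective curve. The morphism $\mathcal C\to\Gamma\times B$ is proper with connected fibers. If the claim fails, the preimage of $\Gamma\times\{b\}$ maps to $z$. For $b'$ near $b$, the preimage of $\Gamma\times\{b'\}$ then maps into an affine neighborhood of $z$, hence to a point. So all the sections coincide, a contradiction.
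\end{proof}

It follows that $\nu\leq2g$. Otherwise a component of height $\nu$ would have dimension at least $3$ by \eqref{eq:expected}. A curve of its members would then share their value at a point of $B^\circ$, and Lemma \ref{lemm:bb} would produce a section of smaller height. Consequently a component $M$ of height $h\geq15g+3-2\nu$ satisfies
\begin{equation}\label{eq:bounds}
h\geq 13g+3-\nu\geq 11g+3,\qquad \dim M\geq9g+5 .
\end{equation}

\subsection{Sections through general points}

Let $M$ be a component of dimension $m$ and let $C$ be its generic member, defined over $\Omega=\overline{k(M)}$. Let $r_n$ be the maximum of $\td(C(b_1),\dots,C(b_n))$ over distinct $b_1,\dots,b_n\in B^\circ(k)$. By semicontinuity of fiber dimension, general $b_i$ attain the maximum. Let $a=a(M)$ be the largest $n$ with $r_n=2n$. Thus $M$ is dominant if and only if $a\geq1$.

For general $b_i$ we have $r_{n+1}-r_n=\td(C(b_{n+1})\mid C(b_1),\dots,C(b_n))$. These differences are therefore at most $2$ and non-increasing in $n$. If one vanishes, then $C(b)$ is algebraic over $k(C(b_1),\dots,C(b_n))$ for every $b\in B^\circ(k)$. The same is then true of $C$, so $r_n=m$. Hence
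\begin{equation}\label{eq:rn}
r_n=\min\{2n,\ a+n,\ m\}.
\end{equation}

\section{Breaking sections inside a surface}\label{sec:surface}

In this section we treat the components with $a\leq3g+1$. We first construct the surface and then break the section on it.

\begin{prop}\label{prop:surface}
Let $M$ be a component of height $h\geq15g+3-2\nu$ with $a\leq 3g+1$. Then its generic member $C$ lies on an irreducible surface $\Sigma\subset\cX_\Omega$ such that any resolution $\tS$ of $\Sigma$ has the following properties.
\begin{enumerate}
\item The curve $C$ has a strict transform on $\tS$, again denoted $C$, and $C^2\geq h-4g$.
\item The general fiber $F$ of $\psi:\tS\to B$ is a $\bP^1$ of degree $e\leq2$. If $M$ is dominant, then $e=2$.
\item If $e=2$, then $\Sigma$ contains a section of height at most $5g$, and $|C-F|$ is basepoint free.
\end{enumerate}
If $M$ is not dominant, $\Sigma$ is the surface swept out by $M$.
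\end{prop}

\begin{proof}
For an algebraically closed field $k\subset k'\subset\Omega$, let $\Sigma(k')$ be the smallest closed subset of $\cX_\Omega$ which is defined over $k'$ and contains $C$. It is irreducible, and it has dimension at least $2$ unless $C$ is defined over $k'$.

Choose general $b_1,\dots,b_{2a}\in B(k)$. Let $k_1$ and $k_2$ be the algebraic closures of the fields generated by the first $a$ and the last $a$ of the points $C(b_i)$. Both have transcendence degree $2a$. Neither $\Sigma(k_j)$ is all of $\cX$, since $r_{a+1}<2a+2$. By \eqref{eq:bounds} we have $3a<m$, so by \eqref{eq:rn} the compositum $k_1k_2$ has transcendence degree $3a<m$. Thus $\Sigma(\overline{k_1k_2})$ has dimension at least $2$. It lies in both $\Sigma(k_j)$, so the three are one surface $\Sigma$.

This surface is defined over $k_0=k_1\cap k_2$, and so equals $\Sigma(k_0)$. In particular $C$ is not contained in its singular locus. If $k_0$ has transcendence degree $t$, then $3a\leq t+2(2a-t)$, that is, $t\leq a$. So $C$ moves on $\tS$ in a family of dimension at least
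\[
m-a\geq h+1-5g\geq 6g+4 .
\]
A line bundle with more than $g$ independent sections is nonspecial. Applying this to $N_{C/\tS}$ gives $C^2\geq h-4g$, which is (1).

Since $\psi$ has a section, its fibers are connected. By Lemma \ref{lemm:bb} they contain rational curves, so $F\cong\bP^1$. Thus $R^1\psi_*\cO=0$, and $\cE=\psi_*\cO(C)$ is an extension
\[
0\to\cO_B\to\cE\to N_{C/\tS}\to0 .
\]
In particular $\deg\cE=C^2$, and $\psi^*\cE\to\cO(C)$ is surjective. An invertible subsheaf $A\subset\cE$ gives an effective divisor in $|C-\psi^*A|$, which is the sum of a section and a vertical divisor. As $-K_{\cX/B}$ is relatively nef, this section has height at most $h-e\deg A$. Therefore
\begin{equation}\label{eq:sub}
h-e\deg A\geq\nu .
\end{equation}

By Nagata's theorem \cite{Nag70}, every rank $2$ bundle $\cE$ on $B$ has an invertible subsheaf of degree at least $(\deg\cE-g)/2$. So we may take $\deg A\geq(h-5g)/2$. If $e\geq3$, then \eqref{eq:sub} gives $h\leq15g-2\nu$, contrary to assumption. If $M$ is dominant, the fiber over a general $b\in B(k)$ contains the generic point $C(b)$ of $\cX_b$, so $e\geq2$ by Lemma \ref{lemm:rational}. This proves (2).

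Suppose that $e=2$. The section given by the same $A$ has height at most $5g$. For the last assertion it suffices to show that $H^1(\cE(-b-q))=0$ for all points $b,q$, since then $\cE(-b)$ is globally generated. If this group were nonzero, Serre duality would give a nonzero map $\cE\to\omega_B(b+q)$. Its kernel would have degree at least $C^2-2g\geq h-6g$. Then \eqref{eq:sub} would give $h\leq12g-\nu$, contradicting \eqref{eq:bounds}.
\end{proof}

\begin{prop}\label{prop:few}
Theorem \ref{theo:mbb} holds when $a(M)\leq3g+1$.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:surface}, choosing $\tS$ so that it admits a morphism $\phi:\tS\to\cY$. Let $F$ be the fiber over a general $b\in B(k)$. It maps birationally onto a conic through the generic point $C(b)$. By Lemma \ref{lemm:rational}, the map $F\to\cX_b$ is a free immersion with trivial normal bundle.

Let $C'$ be a general member of $|C-F|$. We have $C'^2=C^2-2\geq7g+1$, so $C'$ is smooth and irreducible by Bertini's theorem. Hence it is a section. It meets $F$ at a general point, and it has the same intersection number as $C$ with every vertical curve. In particular $\epsilon(C')=\epsilon(C)=0$. As $M$ is the only component through $C$, the pencil spanned by $C$ and $C'+F$ shows that the stable map $C'\cup F\to\cX$ lies in $\overline M$.

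It remains to show that $N_{C'}$ is generically globally generated with vanishing $H^1$. The kernel of $\phi^*\Omega^1_{\cY}\to\Omega^1_{\tS}$ is a saturated subsheaf of rank $1$, hence invertible. Let $L$ be its dual. The map $\phi^*T_{\cY}\to L$ kills $T_{\tS}$ and is surjective away from a finite set. It induces a generically surjective map $N_C\to L|_C$. Since $C$ is relatively free,
\begin{equation}\label{eq:L}
H^1(L|_C)=0,\qquad H^0(L|_C)\neq0 .
\end{equation}
Along $F$ the map $\phi$ is an immersion, and $L|_F=N_{F/\cX_b}$ is trivial. So $L\cong\cO(G)$ for a vertical divisor $G$. The sections $C$ and $C'$ have the same intersection number with each component of $G$. Hence $L|_{C'}\cong L|_C$ as line bundles on $B$.

Being general, $C'$ avoids the finite set above, so $N_{C'}\to L|_{C'}$ is surjective. The kernel is a line bundle containing $N_{C'/\tS}$. It has degree at least $2g$, so it is globally generated with vanishing $H^1$. Together with \eqref{eq:L}, this shows that $C'$ is relatively free.
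\end{proof}

\section{Breaking sections through many points}\label{sec:count}

The next proposition completes the proof of Theorem \ref{theo:mbb}.

\begin{prop}\label{prop:many}
Theorem \ref{theo:mbb} holds when $a(M)\geq3g+2$.
\end{prop}

\begin{proof}
Let $h\geq Q$ be the height of $M$, let $m=h+2-2g$ be its dimension, and let $C$ be its generic member.

\smallskip\noindent\textbf{Step 1: the degeneration.}
Set $n=m-a-1$. If $m>2a$, then $n\geq a$ and $r_n=m-1$. If $m=2a$, then $n=a-1$ and $r_n=m-2$, and $a>3g+2$ by \eqref{eq:bounds}. In both cases
\begin{equation}\label{eq:n}
n\geq3g+2,\qquad 2n\geq m-2=h-2g .
\end{equation}
Choose general $b_0,\dots,b_n\in B(k)$, and put $x_i=C(b_i)$ and $x=(x_1,\dots,x_n)$.

If $m>2a$, the members of $M$ through $x_1,\dots,x_n$ form a positive-dimensional family. If $m=2a$, they dominate $\cX_{b_0}$, and we impose one more condition. Fix a very ample linear series of dimension $\ell$ on $\cX_{b_0}$ and, enlarging $\Omega$, a member $Z$ with $\td(Z\mid x)=\ell$. The sections which also meet $Z$ still form a positive-dimensional family.

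By Lemma \ref{lemm:bb} there is a stable map $f\in\overline M(\Omega)$ with a non-contracted component over $b_1$. Its image contains $x_1,\dots,x_n$, and meets $Z$ if $m=2a$.

\smallskip\noindent\textbf{Step 2: the inequality.}
Let $C_0$ be the handle of $f$ and let $d$ be its height. Let $I$ be the set of $i\in\{1,\dots,n\}$ such that $f$ has a non-contracted component over $b_i$. Then $1\in I$, and $x_i=C_0(b_i)$ for $i\notin I$. For $i\in I$, let $e_i$ be the degree of the tree over $b_i$, and put $t_i=\td(x_i\mid C_0)\leq2$. The image of this tree contains both $C_0(b_i)$ and the generic point $x_i$ of $\cX_{b_i}$. By Lemma \ref{lemm:rational} we have $e_i\geq2$, and if $e_i=2$ then the image is a conic and $t_i\leq1$. Thus
\[
e_i-t_i\geq1\qquad(i\in I).
\]
Let $e'$ be the total degree of the remaining trees, so that $h=d+\sum_I e_i+e'$. Put $\delta=1$ if $m=2a$ and $f$ has a non-contracted component over $b_0$, and $\delta=0$ otherwise. Then $e'\geq\delta$. We claim that
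\[
m-1\leq\td(C_0)+\sum_{i\in I}t_i+\delta .
\]
If $m>2a$, this holds because $\td(x)=m-1$. If $m=2a$, it holds because $\td(x,Z)=m-2+\ell$ and $\td(Z\mid C_0)\leq\ell-1+\delta$; here we use that $Z$ passes through $C_0(b_0)$ when $\delta=0$. Substituting $m=h+2-2g$, we obtain
\begin{equation}\label{eq:main}
|I|\ \leq\ \sum_{i\in I}(e_i-t_i)+(e'-\delta)\ \leq\ 1+\td(C_0)-(d+2-2g).
\end{equation}

\smallskip\noindent\textbf{Step 3: the normal bundle of the handle.}
Suppose that $|I|=n$. By \eqref{eq:n} we have $d\leq h-2n\leq2g$, and so $\td(C_0)\leq\mu$. Now \eqref{eq:main} gives $n\leq\mu-\nu+2g-1$. Hence $h\leq2n+2g\leq6g-2+2\mu-2\nu<Q$, a contradiction.

Thus $C_0$ passes through some $x_i$, and $h^1(N_{C_0})\leq2g$ by Lemma \ref{lemm:points}(1). By \eqref{eq:rr} and \eqref{eq:main} we get $|I|\leq2g+1$. So $C_0$ passes through at least $g+1$ of the points $x_1,\dots,x_{3g+2}$. These are jointly generic because $a\geq3g+2$. By Lemma \ref{lemm:points}(2), $N_{C_0}$ is globally generated and $H^1(N_{C_0})=0$.

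\smallskip\noindent\textbf{Step 4: equality.}
By \eqref{eq:rr} the right side of \eqref{eq:main} is now at most $1-\epsilon(C_0)$, while the left side is at least $1$. Therefore
\[
\epsilon(C_0)=0,\qquad \td(C_0)=h^0(N_{C_0}),\qquad I=\{1\},\qquad e_1=t_1+1,\qquad e'=\delta .
\]
The first equality shows that $C_0$ is relatively free. The second shows that it is the generic member of a family with tangent space $H^0(N_{C_0})$. Since $N_{C_0}$ is globally generated, $C_0(b)$ is generic in $\cX_b$ for every $b\in B^\circ(k)$. In particular no tree of degree $1$ can be attached at $C_0(b_0)$, and so $e'=\delta=0$. By relative ampleness, the only non-contracted vertical components of $f$ lie over $b_1$.

The tree over $b_1$ has degree $e_1\leq3$. It has a non-contracted component through $x_1$ and one through $y=C_0(b_1)$. Both points are generic, so both components have degree at least $2$, and hence they coincide. Let $T$ be the image of this component. If $\deg T=2$, then $t_1\leq1$ by Lemma \ref{lemm:rational}(2), so $e_1=2$. Thus $\deg T=e_1$ in every case. It follows that $f$ has only one non-contracted vertical component, that this component maps birationally onto $T$, and that it is free by Lemma \ref{lemm:rational}(1). There is no contracted component, since by stability the dual tree of $f$ would then have three leaves, all non-contracted.

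Finally, $\td(T,x_1)\leq e_1$ by Lemma \ref{lemm:rational}(1), whereas $\td(y,x_1)\geq2+t_1=e_1+1$. So $y$ is not algebraic over $k(T)$. In particular it is a smooth point of $T$.
\end{proof}

\section{Families which are not relatively free}

\begin{proof}[Proof of Theorem \ref{theo:nonfree}]
Let $\mathcal S$ be the collection of irreducible surfaces which contain a section of height at most $5g$ and whose general fiber over $B$ is a conic. By Lemma \ref{lemm:rational}(2), the conics meeting a given section sweep out a set of dimension at most $2$. As the section runs through those of height at most $5g$, these sets form a constructible family, so the components of their closures have bounded degree. Each member of $\mathcal S$ is such a component. Hence $\mathcal S$ is bounded.

We begin with (2). Let $M$ be dominant, with generic member $C$. If $a\geq g+1$, then $N_C$ is globally generated with $H^1(N_C)=0$ by Lemma \ref{lemm:points}. Comparing \eqref{eq:expected} with \eqref{eq:rr} gives $\epsilon(C)=0$, so $M$ is relatively free. If instead $a\leq g$, Proposition \ref{prop:surface} places $C$ on a member of $\mathcal S$ defined over $\Omega$. Spreading out, the general member of $M$ lies on a member of $\mathcal S$.

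For (1), let $M$ be non-dominant and apply Proposition \ref{prop:surface} to the surface $\Sigma$ that it sweeps out. The geometric generic fiber of $\pi$ has finitely many rational curves of degree $1$, so finitely many $\Sigma$ have $e=1$. The others belong to $\mathcal S$.

Suppose that infinitely many occur. Then infinitely many of them are dense in a positive-dimensional subvariety $W$ of the Hilbert scheme. After shrinking, $W$ is smooth and the surfaces $\Sigma_w$ have a simultaneous resolution $\tS_w$. Choose $w$ such that $\Sigma_w$ is swept out by one of our components $M$, and let $C$ be a general member of $M$. On $\tS_w$ we have $C^2\geq2g$, so its normal bundle there is globally generated with vanishing $H^1$. Hence $C$ deforms to the nearby surfaces $\tS_{w'}$, and these deformations sweep them out. Their images in $\cX$ belong to $M$, which is the only component through $C$. So $\Sigma_{w'}=\Sigma_w$ for general $w'$, a contradiction.
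\end{proof}

\section{Geometric Manin's Conjecture for split fibrations}\label{sec:gmc}

In this section $\pi$ satisfies the hypotheses of Theorem \ref{theo:gmc}. As in \cite{LT22}, we use Testa's theorem \cite[Theorem 5.1]{Tes09}: on a smooth del Pezzo surface of degree at least $2$, the maps from $\bP^1$ of a given class which are birational onto their images form an irreducible or empty family.

\subsection{The structure of the fibration}

A $\mathbb Q$-factorial Gorenstein terminal threefold is factorial (\cite[Lemma 5.1]{Kaw88}). So the closures $H,E_1,\dots,E_r$ of the pullback of a line and of the exceptional curves of $\cX_\eta\to\bP^2$ are Cartier. They have the same intersection matrix on every fiber. Each fiber therefore has Picard rank at least $r+1$. This is the Picard rank of its minimal resolution, so every fiber is smooth.

The $E_i$ restrict to disjoint $(-1)$-curves on each fiber. Contracting them exhibits $\cX$ as the blow-up of the bundle $\bP(V)$ of lines in a rank $3$ bundle $V$ along disjoint sections $\bP(V_i)$. If $r=7$, four of these sections trivialize $\bP(V)$. The others then miss a fixed line and so are constant. Thus in degree $2$ we have $\cX\cong S\times B$.

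The Picard groups of all fibers are identified with one lattice $\Lambda$. Let $\Theta\subset\Lambda$ be the finite set of classes of fibers of conic fibrations and of pullbacks of lines under birational morphisms to $\bP^2$. These classes span the extremal rays of the nef cone. They also generate $\Lambda$, as they include $H$ and the $H-E_i$. A finitely generated submonoid of a lattice contains a translate of its saturation. Hence there is an ample class $\beta_0\in\Lambda$ such that $\beta_0+\beta$ is a sum of elements of $\Theta$ for every nef $\beta\in\Lambda$.

\subsection{Gluing and smoothing}

Call a vertical tree \emph{free} if each of its components is free or contracted. Call a stable map \emph{free} if it consists of a relatively free handle and free vertical trees. Such a map has $H^1(f^*T_{\cX/B})=0$. By standard deformation theory (\cite[II.7]{Kol96}), it is a smooth point of the moduli stack, deformations of its handle extend to it, and any set of its nodes can be smoothed to give another free stable map. It therefore lies in the closure of a unique component of $\Sec(\cX/B)$, which is relatively free. We say that it \emph{belongs} to that component. The following two operations do not change the component.

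\smallskip\noindent\emph{Sliding.}
The pointed free trees attached to a fixed handle form a stack which is smooth over $B$. So a tree can be moved to any fiber, with finitely many exceptions. In particular several trees can be brought to one general fiber, where in the limit they are joined by a contracted component. Conversely, such a configuration can be pulled apart.

\smallskip\noindent\emph{Exchanging.}
Write $f=f_1\cup f_2$, where $f_2$ is a tree over a general point $b$. Let $G_1$ be the family of free stable maps with no tree over $b$ which belong to the same component as $f_1$. Let $G_2$ be the component containing $f_2$ of the space of pointed free trees in $\cX_b$. Both are smooth and irreducible and dominate $\cX_b$. Over a dense open $U\subset\cX_b$, each evaluation map is a smooth surjection with connected fibers followed by a finite \'etale cover. So every connected component of $G_1\times_UG_2$ surjects onto $G_1|_U$ and onto $G_2|_U$. After deforming $f$ into this fiber product, we may therefore replace either piece by any member of its family lying over $U$, while the other piece moves within its own family.

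\smallskip
The $j$-fold covers of free curves of degree $e$ in a fiber form a family of dimension $e+2j-3$. This is less than $je-1$ when $j\geq2$ and $e\geq3$. So the general member of a component of free rational curves is either birational onto its image or a multiple cover of a conic. In particular, a free tree whose reduced image has degree at least $3$ smooths to a birational map.

Let $M$ be a relatively free component and let $w=\theta_1\cdots\theta_n$ be a word in $\Theta$. Consider the combs with a relatively free handle in $M$ whose teeth are smooth members of the $|\theta_j|$. They form an irreducible family, because the members of $|\theta_j|$ through a point form a projective space of constant dimension. Let $wM$ be the component to which they belong. By smoothing some of the teeth first, we see that this defines an action of the free commutative monoid on $\Theta$.

\begin{lemm}\label{lemm:stable}
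If two relatively free components $M,M'$ have the same numerical class, then $H^nM=H^nM'$ for $n\gg0$.
\end{lemm}

\begin{proof}
A section not contained in any $E_i$ is given by a line bundle $L$ and a nowhere vanishing $s\in H^0(V\otimes L)$. Its intersection with $E_i$ is the zero divisor $D_i$ of $s$ modulo $V_i$. Its class determines, and is determined by, the degrees of $L$ and the $D_i$. The $D_i$ are disjoint, and $s$ is a section of
\[
\mathcal F=\ker\Big(V\otimes L\to\bigoplus_i\big((V/V_i)\otimes L\big)|_{D_i}\Big).
\]
Call the section \emph{regular} if $H^1(\mathcal F)=0$. The regular sections of a given class are parametrized by an open subset of a projective bundle over an open subset of $\Pic^{\deg L}(B)\times\prod\Sym^{\deg D_i}B$. So they form an irreducible family, if there are any.

Take a general $C\in M$, given by $s$, and a general divisor $\Delta=b_1+\dots+b_n$ with $n\gg0$. Then $\mathcal F(\Delta)$ is globally generated with vanishing $H^1$. View $s$ as a section of $\mathcal F(\Delta)$ with simple zeros on $\Delta$, and let $s'$ be a general section. For general $t$, the element $s+ts'$ defines a regular section with data $(L(\Delta),D_i)$. Near $t=0$ this family is resolved by blowing up the points $(b_j,0)$ once. Its limit is the comb with handle $C$ whose teeth are the lines joining $C(b_j)$ to $[s'(b_j)]$. These lines miss the $\bP(V_i)$, so the comb is free and belongs to $H^nM$.

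Hence $H^nM$ is the unique component containing all regular sections of class $[M]+nH$. This description depends only on $[M]$.
\end{proof}

Let $M_1,\dots,M_p$ be the relatively free components of height less than $Q$.

\begin{lemm}\label{lemm:generate}
For each relatively free component $M$ of height at least $Q$ there is an index $i$ with the following property. If $\beta=[M]-[M_i]$ is ample and $w$ is a word of class $\beta$ containing $H$, then $M=wM_i$.
\end{lemm}

\begin{proof}
We first show, by induction on the height, that some free stable map $C\cup T$ belongs to $M$, where $C$ lies in some $M_i$ and $T$ is a single free rational curve. Theorem \ref{theo:mbb} gives a free stable map $C_1\cup T_1$ belonging to $M$. If $C_1$ has height less than $Q$ we are done. Otherwise, by induction some $C\cup T_2$ belongs to the component of $C_1$. Slide $T_1$ to a general fiber and exchange $C_1$ for a general deformation of $C\cup T_2$ preserving the node. Then slide the two trees together and smooth their union.

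Now suppose that $\beta$ is ample. We claim that $T$ can be chosen birational onto its image. We may take $C$ general in $M_i$, and $T$ general in its family on a general fiber. If $T$ is not birational, it is a $j$-fold cover of an ample conic $\Gamma$, with $j\geq2$. Then $\Gamma^2$ is positive and even, and $K_{\cX_b}^2\cdot\Gamma^2\leq4$ by the Hodge index theorem. So the degree is $2$ and $\Gamma$ is anticanonical. Thus $g\geq1$, $\cX=S\times B$, and $\Gamma$ is the preimage of a tangent line to the branch quartic $R$ of $S\to\bP^2$.

Keeping the attaching point fixed, degenerate $T$ to $j$ copies of the normalization of $\Gamma$ joined by a contracted component, and pull these apart. The pointed free conics attached to $C$ form a curve which is \'etale over $B$. Let $B'$ be the component containing our teeth.

Suppose that $B'\to B$ has degree $1$. Then the point of tangency defines a morphism $u:B\to R$ such that $C(b)$ lies over the tangent line at $u(b)$. Since $R$ has genus $3$, there are finitely many nonconstant morphisms $B\to R$ by de Franchis's theorem, and each would confine $C$ to a fixed surface. As $C$ is general in a dominant family, $u$ is constant. Then $C:B\to S$ factors through the normalization of $\Gamma$. So $N_C$ has the quotient $\cO_B$, which contradicts $H^1(N_C)=0$.

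Hence $B'\to B$ has degree at least $2$, and we can slide the teeth back together using two different sheets. For general $b$ the point $C(b)$ does not lie over $R$, so it is a smooth point of each of these conics. Different sheets thus give different conics, and the resulting tree smooths to a birational map. This proves the claim.

Finally, write $w=\theta_1\cdots\theta_n$. Take general members of the $|\theta_j|$ through a general point of the fiber containing $T$, and join them there to form a pointed free tree. Its image contains a curve of class $H$, so it smooths to a birational map. By Testa's theorem it lies in the same family as $T$. Exchange $T$ for this tree, smooth the other piece if necessary, and pull the tree apart. The result is a comb belonging to both $M$ and $wM_i$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:gmc}}

Relatively free sections exist. Indeed, for $\deg L\gg0$ a general section of $V\otimes L$ defines a section of $\bP(V)$ which misses the $\bP(V_i)$ and whose normal bundle is a quotient of $V\otimes L$. By Theorem \ref{theo:mbb} the list $M_1,\dots,M_p$ is therefore nonempty.

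The differences $[M_i]-[M_j]$ lie in $\Lambda$, so we can choose words $w_i$ such that all the $w_iM_i$ have the same class. By Lemma \ref{lemm:stable}, for large $n\geq1$ the component $M_*=H^nw_iM_i$ is independent of $i$ and has height at least $Q$.

Let $\alpha$ be an integral class in $[M_*]+\beta_0+\Nef_1(\cX_\eta)$, and choose a word $w$ of class $\alpha-[M_*]$. Then $wM_*$ is a relatively free component of class $\alpha$. Conversely, Lemma \ref{lemm:generate} shows that any relatively free component of class $\alpha$ equals $wH^nw_iM_i=wM_*$ for some $i$. The theorem follows on taking $C$ to be a member of the component of class $[M_*]+\beta_0$. \qed

\begin{exam}\label{exam:degree2}
The familiar multiple covers of anticanonical conics show that the extra hypothesis in degree $2$ is needed. Let $S$ be a smooth del Pezzo surface of degree $2$, let $\cX=S\times\bP^1$, and let $j\geq2$. The graphs of $j$-fold covers of general rational members of $|-K_S|$ have normal bundle $\cO(2j)\oplus\cO$ and depend on $2j+2$ parameters. So they are dense in a relatively free component. Now attach $j$ such conics, not all equal, to a general constant section. This comb is free and has the same class. Its image in $S$ has degree greater than $2$, so it belongs to a different relatively free component. As $-K_S$ is ample, for any section $C$ these classes lie in $C+\Nef_1(\cX_\eta)$ once $j$ is large.
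\end{exam}

\end{document}
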